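# Hydrodynamic Lyapunov Modes for Hard Balls in Single File and for Dispersing Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of hydrodynamic Lyapunov modes for $N$ hard balls moving in single file in thermal equilibrium. The small positive Lyapunov exponents satisfy $\lambda\sim\sqrt{P/\rho}\,|k|$, where $P$ is the pressure, $\rho$ the mass density and $k$ the wave number, and the corresponding tangent vectors are locally sinusoidal. The law holds uniformly for the lowest $o(N)$ exponents. We obtain the same result, with a homogenized slope, for a class of deterministic symplectic map lattices and for the random matrix model of Eckmann and Gat. The proof assigns a winding number to each stable tangent vector and compares it with the decay rate by means of a tiling of the plane by rectangles.

## 1 Introduction

The instability of many-particle motion is measured by the Lyapunov spectrum. For hard balls, there is a well-developed theory showing that the relevant exponents do not vanish [15]. Much less has been proved about their size when the number of particles is large.

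Simulations have revealed a regular structure near zero [6, 14, 8]. The smallest positive exponents form steps of height proportional to the wave numbers of the container, and the corresponding tangent vectors are long waves. These *hydrodynamic Lyapunov modes* also appear in narrow channels [16] and in Hamiltonian map lattices [19]. Kinetic theory predicts approximate values for the slope of the dispersion relation [12, 17], but we know of no proof of the relation for a particle system.

We study the following tangent equation on the ring $\mathbb Z_N=\mathbb Z/N\mathbb Z$:
$$m_x\,\mathrm d\dot u_x=(u_x-u_{x-1})\,\mathrm d\mu_{x-1}+(u_x-u_{x+1})\,\mathrm d\mu_x .\tag{1.1}$$
Here $m_x>0$ is a mass and $\mu_x$ is a positive atomic measure on the time axis. Its atoms are the *kicks* on the bond $x$, which joins the sites $x$ and $x+1$. Each $u_x$ is continuous and piecewise linear, and $\dot u_x$ is taken right-continuous. We consider three sources of this equation.

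**(HB) Hard balls in single file.** Take $N$ elastic balls of diameter $\sigma$ in $(\mathbb R/L\mathbb Z)\times\mathbb R^{d-1}$, $d\ge2$. Their masses are i.i.d. in a compact subinterval of $(0,\infty)$, with mean $\bar m$; equal masses are allowed. The states whose centres and velocities all lie along the circle $(\mathbb R/L\mathbb Z)\times\{0\}$ form an invariant set. We equip it with the Gibbs measure at temperature $\theta$ and pressure $P$. Given the masses, all gaps and velocities are then independent, the gaps are exponential with mean $\theta/P$, and the velocities are $\mathcal N(0,\theta/m_x)$. The gaps determine $L$. The mean spacing is $h=\sigma+\theta/P$ and the mass density is $\rho=\bar m/h$. Transverse perturbations solve (1.1).

**(CM) Coupled symplectic maps.** Let $F$ be a smooth map of $\mathbb T=\mathbb R/\mathbb Z$ with $F'>0$. Equip $\mathbb T^{2N}$ with Lebesgue measure and iterate
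$$q'_x=q_x+p_x,\qquad p_x'=p_x+F(q'_x-q'_{x-1})-F(q'_{x+1}-q'_x).$$
The linearization is (1.1) with $m_x=1$ and $\mu_x=\sum_na_{x,n}\delta_n$, where $a_{x,n}=F'(q_{x+1}(n)-q_x(n))$.

**(RM) Random matrices.** Let $m_x=1$ and $\mu_x=\sum_na_{x,n}\delta_n$, where the $a_{x,n}$ are i.i.d. in a compact subinterval of $(0,\infty)$.

The closest earlier work is that of Eckmann and Gat [7], who proposed (RM) as a model of the phenomenon. They argued that its two smallest positive exponents are hydrodynamic. Their argument rests on a self-consistent perturbation scheme and on a variance bound taken as evidence for typical behaviour. They expected an extension to about $\sqrt N$ modes, and noted that they had not found a dynamical system with tangent dynamics of this kind.

### 1.1 Main results

In each model the exponents of (1.1) are $0,0,\pm\lambda_1,\dots,\pm\lambda_{N-1}$, with $0<\lambda_1\le\dots\le\lambda_{N-1}$ (Lemma 2.1). They may depend on the ergodic component. We write $\lambda(u)>0$ for the decay rate of an exponentially decaying solution $u\ne0$, and set
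$$k_j=\frac{2\pi\lceil j/2\rceil}{N}.$$

We say that a model *has Lyapunov modes with slope $c$* if for every $\varepsilon>0$ there is $\delta>0$ such that, for each $N\ge1/\delta$, the following hold with probability at least $1-\varepsilon$.

i) $|\lambda_j-ck_j|\le\varepsilon k_j$ for all $j$ with $k_j\le\delta$.

ii) Every solution with $0<\lambda(u)\le\delta$ has a wave number $k\in\frac{2\pi}N\mathbb N$ with $|\lambda(u)-ck|\le\varepsilon k$ and the following property. For all $(x,n)\in\mathbb Z_N\times\mathbb N$ outside a set of upper density at most $\varepsilon$, there are $A>0$ and $\phi\in\mathbb R$ such that
$$|u_y(t)-Ae^{-ckt}\cos(ky+\phi)|\le\varepsilon Ae^{-ckt}\qquad\text{for }|y-x|,\,|t-n|\le(\varepsilon k)^{-1}.$$

**Theorem A.** *For all $\sigma,\theta,P>0$, the model (HB) has Lyapunov modes with slope*
$$c=\frac1h\sqrt{\frac P\rho}.$$
*The positive Lyapunov exponents of the hard ball flow are the $\lambda_j$, each repeated $d-1$ times. In particular, for fixed $j$,*
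$$L\lambda_j\to2\pi\lceil j/2\rceil\sqrt{P/\rho}\qquad\text{in probability as }N\to\infty.$$

**Theorem B.** *The models (CM) and (RM) have Lyapunov modes with slope $c$ given by*
$$c^2=\inf_\psi\mathbb E\big[a_{0,0}(1+\psi_{1,0}-\psi_{0,0})^2+(\psi_{0,1}-\psi_{0,0})^2\big].\tag{1.2}$$
*Here $a$ is the coefficient field of the infinite chain, and $\psi$ ranges over bounded stationary fields on $\mathbb Z^2$ that are functions of $a$.*

Since $\delta$ does not depend on $N$, the spectrum has no gap at zero in the thermodynamic limit. The fraction of indices with $\lambda_j\le s$ is asymptotic to $s/(\pi c)$, in probability, as first $N\to\infty$ and then $s\to0$. We also show that, for non-constant coefficients in (RM), $c^2$ strictly exceeds the harmonic mean of $a_{0,0}$, which is the value reached in [7, §5].

### 1.2 Structure of the paper

Section 2 sets up the linear cocycle and derives the dispersion relation formally. This leads to two hypotheses and to a general statement, Theorem 2.2, which is proved in Section 3. Section 3.1 attaches a winding number to each decaying solution and relates it to the index $j$. Section 3.2 bounds the gradient of the logarithm of the solution. Section 3.3 shows that this logarithm is locally close to a holomorphic function, and Section 3.4 averages over the whole trajectory. Appendix A verifies the hypotheses for the three models.

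### 1.3 Further related work and outlook

Rectangle tilings associated with planar networks go back to Brooks, Smith, Stone and Tutte [4]; see [3] for their scaling limits. Labelling modes by a winding number or a zero number is familiar from [9] and [5]. Our energy estimate is a form of the length–area method for quasiconformal maps, whose homogenization is studied in [1, 10]. The local limit is identified by the compensated compactness argument of Murat and Tartar [13].

The invariant measure in (CM) is smooth. The measure in (HB) is singular with respect to the Liouville measure of the $d$-dimensional gas, and Theorem A concerns the transverse branch of modes. The dispersion relation for the full gas, including the longitudinal branch of [8], remains open. Our proof uses the planarity of the space-time diagram in an essential way.

## 2 Long wave limit and relation to the Cauchy–Riemann equations

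### 2.1 Kicked chains as linear cocycles

For each $N$, we consider random masses in a fixed compact subinterval of $(0,\infty)$ and random measures $\mu_x$ with finitely many atoms in each bounded interval. Their joint law is assumed invariant under integer shifts of $x$ and $t$. We do not assume ergodicity. Put
$$\tau_{x,n}=\min\{j\in\mathbb N:\ \mu_x((n,n+j])\ge1\}.$$
Our first hypothesis is a moment bound.

**(H1)** For every $r<\infty$, $\ \limsup_{N\to\infty}\mathbb E\big[\mu_0((0,1])^r+\tau_{0,0}^r\big]<\infty$.

We only consider $N$ large enough for the moments we use to be finite. The time-one solution operator of (1.1) is symplectic in the variables $(u_x,m_x\dot u_x)$. Its norm and that of its inverse are at most $\exp\big(C+C\sum_x\mu_x((0,1])\big)$, so Oseledets' theorem applies.

**Lemma 2.1.** *Almost surely, exactly two Lyapunov exponents of (1.1) vanish.*

*Proof.* The solutions $u_x=\alpha+\beta t$ give two zero exponents. An invariant symplectic complement is defined by $\sum m_xu_x=\sum m_x\dot u_x=0$. On it, the form $\mathcal Q=\sum m_xu_x\dot u_x$ satisfies
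$$\mathrm d\mathcal Q=\sum_x m_x\dot u_x^2\,\mathrm dt+\sum_x(u_{x+1}-u_x)^2\,\mathrm d\mu_x .$$
Its increment is positive definite once every bond has been kicked. Wojtkowski's criterion [18, 11] states that a log-integrable symplectic cocycle has no zero exponent if it never decreases the position–momentum pairing and almost surely some iterate increases it on all non-zero vectors. ∎

Let $\mathcal S$ be the $(N-1)$-dimensional space of exponentially decaying solutions, and set $\lambda(0)=\infty$. Then $\{u:\lambda(u)\ge\lambda_j\}$ is a subspace of $\mathcal S$ of codimension at most $j-1$, while $\{u:\lambda(u)>\lambda_j\}$ has codimension at least $j$.

### 2.2 A formal derivation of the dispersion relation

Equation (1.1) follows from the first order system
$$v_{x-1}-v_x=m_x\dot u_x,\qquad \mathrm dv_x=(u_{x+1}-u_x)\,\mathrm d\mu_x,\tag{2.1}$$
where $v_x$ is a right-continuous step function attached to the bond $x$. On long scales one expects constants $\bar m,\bar a>0$ with
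$$-\partial_xv=\bar m\,\partial_tu,\qquad\partial_tv=\bar a\,\partial_xu .$$
These are Cauchy–Riemann equations. They are solved by $u=e^{-ckt}\cos(kx+\phi)$ with $c=\sqrt{\bar a/\bar m}$, and also by $(u,v)=(x,\bar at)$.

Our second hypothesis asks that the latter solution be realized approximately. Call the box $B_\ell=\{-3\ell,\dots,3\ell\}\times[-3\ell,3\ell]$ *$\eta$-regular* if

- the sums of $m_x-\bar m$ over intervals of its sites are at most $\eta\ell$ in absolute value, and
- (2.1) has a solution $(X,Y)$ in $B_\ell$ with $|X_x(t)-x|+|Y_x(t)-\bar at|\le\eta\ell$.

Regularity of translated boxes is defined by translating the coordinates.

**(H2)** There are $\bar m,\bar a>0$ such that, for every $\eta>0$,
$$\lim_{\ell_1\to\infty}\ \limsup_{N\to\infty}\ \mathbb P\big(B_\ell\text{ is not $\eta$-regular for some }\ell_1\le\ell\le N/20\big)=0.$$

**Theorem 2.2.** *Under (H1) and (H2), equation (1.1) has Lyapunov modes with slope $c=\sqrt{\bar a/\bar m}$.*

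Theorems A and B follow from this and the next two propositions, which are proved in Appendix A.

**Proposition 2.3.** *The linearization of (HB) consists of a block with zero exponents and $d-1$ copies of (1.1). Hypotheses (H1) and (H2) hold with the mean mass $\bar m$ and with $\bar a=P/h$.*

**Proposition 2.4.** *For (CM) and (RM), hypotheses (H1) and (H2) hold with $\bar m=1$ and $\bar a$ equal to the right-hand side of (1.2).*

For hard balls the solution $X$ is explicit. An infinitesimal rotation of the line displaces each ball transversally in proportion to its position. The limiting equation then describes the buckling of a string under the compression $P$.

**Remark 2.5.** The formal argument exchanges two limits. Homogenization describes times comparable to the wavelength, whereas exponents are defined by letting $t\to\infty$ at fixed $N$. A rare stretch of time might transfer a long wave to short wavelengths and change its exponent. The winding number introduced below rules this out.

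## 3 Proof of Theorem 2.2

Dividing all masses and kicks by $\sqrt{\bar a\bar m}$ leaves (1.1) unchanged. It only replaces the threshold $1$ in the definition of $\tau$ by another positive constant. We therefore assume
$$\bar a=c,\qquad\bar m=1/c.$$

### 3.1 Auxiliary loops and winding numbers

For $u\in\mathcal S$, set
$$v_x(t)=-\int_{(t,\infty)}(u_{x+1}-u_x)\,\mathrm d\mu_x,\qquad f_x=u_x+iv_x .$$
Almost surely $\mu_x((n,n+1])=o(n)$. Hence the integral converges, $(u,v)$ solves (2.1), and $|f_x(t)|\le e^{-\lambda(u)t+o(t)}$.

Let $\gamma_t$ be the closed polygon
$$\cdots\to u_x+iv_{x-1}\to u_x+iv_x\to u_{x+1}+iv_x\to\cdots .$$
It has a vertical side for each site and a horizontal side for each bond. As time passes, these sides sweep closed rectangles of two kinds.

- A *flight* of site $x$ is a time interval, of length $\Delta>0$, with no adjacent kick in its interior. During a flight the vertical side sweeps a rectangle of width $\Delta|\dot u_x|$ and height $m_x|\dot u_x|$. We subdivide flights whenever convenient.
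- At a kick of strength $a$ on the bond $x$, the horizontal side sweeps a rectangle of width $|u_{x+1}-u_x|$ and height $a|u_{x+1}-u_x|$.

Each rectangle is either a single point or has non-empty interior. In the latter case we call it *proper*.

**Lemma 3.1.** *For $s<t$ and almost every $z\in\mathbb C$, the number of rectangles swept during $(s,t]$ that contain $z$ is*
$$\operatorname{wind}(\gamma_s,z)-\operatorname{wind}(\gamma_t,z).$$
*Moreover, $0\le\operatorname{wind}(\gamma_t,z)\le N/2$.*

*Proof.* Let $z=\alpha+i\beta$ be generic. Counting crossings of the ray to the right of $z$ gives
$$\operatorname{wind}(\gamma_t,z)=\sum_x\mathbf 1_{u_x>\alpha}\big(\mathbf 1_{v_x>\beta}-\mathbf 1_{v_{x-1}>\beta}\big)=\sum_x\mathbf 1_{v_x>\beta}\big(\mathbf 1_{u_x>\alpha}-\mathbf 1_{u_{x+1}>\alpha}\big).\tag{3.1}$$
During a flight, $\dot u_x$ and $v_x-v_{x-1}$ have opposite signs. So the first sum drops by one exactly when a vertical side passes over $z$. At a kick, $v_x$ moves in the direction given by the sign of $u_{x+1}-u_x$. So the second sum drops by one exactly when a horizontal side passes over $z$.

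The second sum is at most $N/2$. Non-negativity follows from monotonicity, since $\gamma_t$ shrinks to $0$. ∎

Choose times $0<s_1<s_2<\dots\to\infty$ at which no kick occurs, such that every bond is kicked in each *period* $[s_i,s_{i+1}]$. Call a period *singular* for $u$ if a rectangle swept during it contains $0$.

**Lemma 3.2.** *Let $u\in\mathcal S\setminus\{0\}$.*

*i) At most $2N$ periods are singular, and $0\notin\gamma_t$ during every other period.*

*ii) If $s<t$ and $0\notin\gamma_s\cup\gamma_t$, then $\operatorname{wind}(\gamma_s,0)\ge\operatorname{wind}(\gamma_t,0)$. The inequality is strict if $[s,t]$ contains a singular period.*

*iii) For all large $t$, $\operatorname{wind}(\gamma_t,0)$ equals a constant $\nu(u)\ge1$.*

*Proof.* Let $K$ be the union of the rectangles swept during a period. It contains the vertical sides of $\gamma_t$ for all $t$ in that period. To treat the horizontal side of the bond $x$, follow its endpoints from time $t$ to the nearest kick of that bond in the period. Both move inside $K$ along one horizontal line, and at the kick they are joined by a side of the kick rectangle. Thus $\gamma_t\subset K$.

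Successive flight rectangles of a site either meet or are joined by a kick rectangle, and kick rectangles join neighbouring sites. Hence $K$ is connected. It is not a point, for otherwise $u$ would be a constant solution. Being a finite union, $K$ is therefore the union of its proper rectangles.

Each singular period thus has a proper rectangle containing $0$, and this rectangle covers one of the four quadrants near $0$. By Lemma 3.1, no quadrant is covered more than $N/2$ times. This proves i). Applying Lemma 3.1 to generic points near $0$, chosen in such a rectangle if there is one, gives ii).

By i), the winding number is constant from some time $t_0$ on. Since $f\to0$, a later proper rectangle lies in the disc $|z|<\operatorname{dist}(0,\gamma_{t_0})$. Lemma 3.1 then gives $\operatorname{wind}(\gamma_{t_0},0)\ge1$. ∎

We define the *wave number* of $u$ as $k(u)=2\pi\nu(u)/N$.

**Proposition 3.3.** *For each $1\le j\le N-1$ there are $u^+,u^-\in\mathcal S\setminus\{0\}$ with*
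$$\lambda(u^+)\ge\lambda_j,\quad k(u^+)\le k_j,\qquad\lambda(u^-)\le\lambda_j,\quad k(u^-)\ge k_j .$$

*Proof.* Put $\nu=\lceil j/2\rceil$. The solutions in $\mathcal S$ for which $u(0)$ is a trigonometric polynomial of degree at most $\nu$ form a space of dimension at least $\min(2\nu,N-1)\ge j$. This space contains some $u^+\neq0$ with $\lambda(u^+)\ge\lambda_j$. For generic $\alpha$, the sequence $\mathbf 1_{u^+_x(0)>\alpha}$ changes value at most $2\nu$ times around the ring. By (3.1), $\operatorname{wind}(\gamma_0,z)\le\nu$ for almost every $z$. Hence $\nu(u^+)\le\nu$.

To find $u^-$, fix $i$ and impose $f_0(t)=0$ at one time in each of the periods numbered $i+(2N+2)r$, where $1\le r\le\nu-1$. These $2\nu-2$ real linear conditions hold on some subspace $\mathcal G_i\subset\mathcal S$ of codimension $2\nu-2$. For $u\in\mathcal G_i\setminus\{0\}$, the chosen periods are singular and any two of them are separated by a non-singular one. Lemma 3.2 gives $\operatorname{wind}(\gamma_t,0)\ge\nu$ whenever $t\le s_i$ and $0\notin\gamma_t$.

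Let $\mathcal G$ be a limit point of the $\mathcal G_i$ in the Grassmannian. Winding numbers are locally constant in $u$ where they are defined, so $\nu(u)\ge\nu$ on $\mathcal G\setminus\{0\}$. The codimension of $\mathcal G$ is less than $j$. Hence $\mathcal G$ contains some $u^-$ with $\lambda(u^-)\le\lambda_j$. ∎

It remains to compare $\lambda(u)$ with $k(u)$ for a single solution.

### 3.2 Logarithmic energy

Fix $u\in\mathcal S\setminus\{0\}$ and write $\lambda,\nu,k$ for $\lambda(u),\nu(u),k(u)$. The exceptional null sets below do not depend on $u$. Choose an integer $t_0>s_1$ later than all singular periods.

At each kick, let the $v_x$ move linearly between their two values. Then $(\gamma_t)_{t\ge t_0}$ becomes a homotopy in $\mathbb C\setminus\{0\}$. A continuous logarithm along this homotopy defines
$$g_x(t)=\log f_x(t),\qquad x\in\mathbb Z,\ t\ge t_0,\qquad g_{x+N}=g_x+2\pi i\nu .$$

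For a lattice point $p=(x,n)$, put
$$\nabla_1g(p)=g_{x+1}(n)-g_x(n),\qquad\nabla_2g(p)=g_x(n+1)-g_x(n).$$
The *energy* of a rectangle $R$ is $\int_R|z|^{-2}\,\mathrm d^2z$. Let $E_p$ be the total energy swept by the site $x$ and the bond $x$ during $(n,n+1]$. We write $\langle\cdot\rangle_T$ for the average over $\mathbb Z_N\times\{t_0,\dots,T-1\}$.

**Lemma 3.4.** *We have*
$$\langle\operatorname{Im}\nabla_1g\rangle_T=k,\qquad\limsup_{T\to\infty}\langle E\rangle_T\le k\lambda,$$
*and $\langle\operatorname{Re}\nabla_2g\rangle_{T_i}\to-\lambda$ along some sequence $T_i\to\infty$.*

*Proof.* The first identity follows by summing around the ring.

Let $r(t)=\operatorname{dist}(0,\gamma_t)$, and let $\kappa$ be the infimum of $\sup_{n\ge0}r(n)$ over solutions in $\mathcal S$ with $\|(u,\dot u)(0)\|=1$. This supremum is lower semicontinuous in $u$, and it is positive by Lemma 3.2. Hence $\kappa>0$.

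By Birkhoff's theorem, there is almost surely $\kappa_0>0$ such that the integer times $n_i$ at which the shifted variable $\kappa$ exceeds $\kappa_0$ have positive density. In particular, $n_{i+1}/n_i\to1$. There are integers $T_i\ge n_i$ with
$$r(T_i)\ge\kappa_0\|(u,\dot u)(n_i)\|=e^{-\lambda n_i+o(n_i)} .$$
Together with the upper bound on $|f|$, this gives $\operatorname{Re}g_x(T_i)=-\lambda T_i+o(T_i)$. The last assertion follows.

By Lemma 3.1, the rectangles swept during $(t_0,T_i]$ cover almost no point of $\{|z|<r(T_i)\}$ when $i$ is large. They cover almost every point of $\{|z|<r(t_0)\}$ at most $\nu$ times. Elsewhere their multiplicity is bounded and supported in a fixed bounded set. Their total energy is therefore at most
$$2\pi\nu\log\frac1{r(T_i)}+O(1)\le(2\pi\nu\lambda+o(1))\,n_i .$$
This also bounds the energy swept up to time $n_i$. Monotonicity and $n_{i+1}/n_i\to1$ extend the bound to all times. Dividing by $NT$ finishes the proof. ∎

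For $p=(x,n)$, define
$$e_p=\tau_p^{-2}\sum_{n\le j<n+\tau_p}(E_{x,j}+E_{x+1,j}),\qquad w_p=\tau_p^2\Big(\tau_p+\mu_x((n,n+\tau_p])+\mu_{x+1}((n,n+1])\Big),$$
and $D_p=\sqrt{w_pe_p}$. Each energy enters $\sum_pe_p$ with total weight at most $2\sum_{i\ge1} i^{-2}<4$. Since $\tau_{x,n}=o(n)$ almost surely,
$$\limsup_{T\to\infty}\langle e\rangle_T\le4k\lambda .\tag{3.2}$$

The weights $w_p\ge1$ do not depend on $u$. Each of their moments is bounded uniformly in large $N$, by (H1) and the estimate
$$\mathbb E\,\mu_0((0,\tau_{0,0}])^r\le C_r\sum_{j\ge1}j^r\,\mathbb P(\tau_{0,0}=j)^{1/2}.$$

The *logarithmic length* of a path is $\int|\mathrm dz|/|z|$.

**Lemma 3.5.** *The path traced by $f_x$ during $[n,n+1]$ has logarithmic length at most $C(D_p+E_p)$, and $E_p\le D_p^2$. Moreover,*
$$|\nabla_1g(p)|\le C(D_p+D_p^2),\qquad|\operatorname{Im}\nabla_1g(p)|\le CD_p .$$
*The constant $C$ does not depend on $N$ or $u$.*

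*Proof.* Let $R\not\ni0$ be a rectangle with side lengths $l,l'$ and energy $A$. Let $S\subset R$ be a segment parallel to the sides of length $l$. For $z\in S$ and $r=|z|$, the integral of $|\cdot|^{-2}$ over the perpendicular section of $R$ through $z$ is at least
$$\int_0^{l'}\frac{\mathrm ds}{(r+s)^2}=\frac{l'}{r(r+l')}.$$
This is at least $1/(2r)$ if $r\le l'$, and at least $l'/(2r^2)$ otherwise. Using Cauchy–Schwarz on the second part of $S$, we get
$$\int_S\frac{|\mathrm dz|}{|z|}\le2A+\sqrt{2Al/l'} .\tag{3.3}$$

A corner of $\gamma_t$ moves along horizontal sides of flight rectangles, where $l/l'=\Delta/m_x$, and along vertical sides of kick rectangles, where $l/l'=a$. Summing (3.3) and applying Cauchy–Schwarz gives the first bound.

Put $E^*=\tau_p^2e_p$, so that $E_p\le E^*\le D_p^2$. The kicks on the bond $x$ during $(n,n+\tau_p]$ have total strength bounded below. One of them therefore has $A/a\le CE^*$. Likewise, one flight of site $x+1$ within $[n,n+1]$ has $A/\Delta\le E^*$.

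Join $f_x(n)$ to $f_{x+1}(n)$ within the homotopy as follows. Follow the corner $u_x+iv_x$ to the chosen kick, and cross the horizontal side. Follow the corner $u_{x+1}+iv_x$ to the chosen flight, and cross the vertical side. Finally, follow the corner $u_{x+1}+iv_{x+1}$ back to time $n$. By (3.3), this path has logarithmic length at most $C(E^*+D_p)$, which gives the bound on $\nabla_1g$.

The two points are also joined by two straight sides of $\gamma_n$. Hence $|\operatorname{Im}\nabla_1g|\le2\pi$, and the last bound follows. ∎

### 3.3 Cauchy–Riemann equations for the limiting field

**Lemma 3.6.** *Let $(u,v)$ solve (2.1) in a space-time rectangle. Then $u$ and $v$ attain their maxima and minima on its boundary.*

*Proof.* At an interior maximum of $u$, the jump of $\dot u_x$ is non-positive, while the right-hand side of (1.1) is non-negative. So both one-sided derivatives of $u_x$ vanish, and the maximum persists up to the boundary.

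Suppose that $v$ has an interior maximum on the bond $x$, between consecutive kicks $t<t'$ of that bond. On this interval $\dot u_x\le0\le\dot u_{x+1}$. Thus $u_{x+1}-u_x$ is non-decreasing, non-negative at $t$, and non-positive at $t'$. It must vanish, so $v_x$ does not jump at $t'$ and the maximum again persists. Minima follow by changing signs. ∎

Set $\ell=\lfloor1/(4k)\rfloor$. Since $k\ge2\pi/N$, we have $\ell\le N/20$. Let $\mathcal A_p$ denote the average over $p+Q$, where $Q=\{-\ell,\dots,\ell-1\}^2$.

Call $p=(x,n)$, with $n\ge t_0+3\ell$, *$(M,\eta_0)$-good* if $p+B_\ell$ is $\eta_0$-regular and
$$\sum_{q\in p+B_\ell}w_q^4\le M\ell^2,\qquad\sum_{q\in p+B_\ell}e_q\le M,$$
where the sums run over lattice points. We measure the deviation from a pure wave by
$$\operatorname{dev}(p)=\min\Big\{1,\ \sup_{|y|,|t|\le\ell/2}\Big|\frac{f_{x+y}(n+t)}{f_x(n)}\,e^{-iky+ckt}-1\Big|\Big\}.$$

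**Proposition 3.7.** *For all $M,\eta>0$ there are $\eta_0>0$ and $\ell_0$ such that, if $\ell\ge\ell_0$ and $p$ is $(M,\eta_0)$-good, then*
$$\big|\mathcal A_p(\operatorname{Re}\nabla_2g+c\operatorname{Im}\nabla_1g)\big|\le\eta k,\tag{3.4}$$
$$\operatorname{dev}(p)^2\le\eta+C_0k^{-2}\,\mathcal A_p\big(E-2ck\operatorname{Im}\nabla_1g+ck^2\big).\tag{3.5}$$
*The constant $C_0$ depends only on $c$.*

*Proof.* Consider any sequence of chains, solutions and good points, with $M$ fixed, $\eta_0\to0$ and $\ell\to\infty$. It suffices to prove both bounds along a subsequence. Translate $p$ to the origin and use the coordinates $(\xi,s)=(x,t)/\ell$. Constants $C$ in this proof may depend on $M$.

*Step 1: Compactness.* In a good box we have $e_q\le M$. By Lemma 3.5, the increments of $g$ at $q$, and the corresponding logarithmic lengths, are at most $Cb_q/\ell$, where $b_q=\ell w_q\sqrt{e_q}$. Hölder's inequality gives
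$$\ell^{-2}\sum_{q\in B_\ell}b_q^{4/3}\le M.\tag{3.6}$$

Hence $g$ has bounded oscillation on the boundary of some centred square of radius between $2\ell$ and $3\ell$. Multiplying $u$ by a positive constant and changing the branch of the logarithm affect none of the quantities in the statement. We may thus assume $|g|\le C$ on that boundary. Lemma 3.6 gives $|f|\le C$ inside.

By (3.6), the bilinear interpolations of $g$ are bounded in $W^{1,4/3}((-2,2)^2)$. Along a subsequence they converge weakly in this space, and strongly in $L^1$, to some $\hat g$. Then $f$ converges in $L^1$ to $\hat f=e^{\hat g}=\hat u+i\hat v$. On the same square we also have
$$\sum_x\int\big(|\dot u_x|\,\mathrm dt+|\mathrm dv_x|+|f_{x+1}-f_x|\,\mathrm dt\big)\le C\ell .\tag{3.7}$$

*Step 2: The limiting equation.* By regularity, the rescaled masses converge weakly-$*$ to $1/c$. Since $u$ converges strongly, the first equation in (2.1) gives $\partial_s\hat u=-c\,\partial_\xi\hat v$ in distributions.

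For the second equation, let $\varphi\in C_c^\infty((-2,2)^2)$ and $\varphi_x(t)=\varphi(x/\ell,t/\ell)$. For Lipschitz functions $U_x$ and functions $V_x$ of bounded variation, set
$$\mathcal J(U,V)=\sum_x\int\varphi_x\big[(U_{x+1}-U_x)\,\mathrm dV_x-\dot U_x(V_x-V_{x-1})\,\mathrm dt\big].$$
Summation and integration by parts give
$$\begin{aligned}\mathcal J(U,V)&=\sum_x\int U_x\big[\dot\varphi_x(V_x-V_{x-1})\,\mathrm dt-(\varphi_x-\varphi_{x-1})\,\mathrm dV_{x-1}\big]\\&=\sum_x\int V_x\big[(\varphi_{x+1}-\varphi_x)\dot U_{x+1}-\dot\varphi_x(U_{x+1}-U_x)\big]\,\mathrm dt .\end{aligned}\tag{3.8}$$

Let $(X,Y)$ be the solution provided by regularity. Since both pairs solve (2.1), we have $\mathcal J(X,v)=\mathcal J(u,Y)$. By (3.7) and (3.8), replacing $X$ by $x$ and $Y$ by $ct$ changes the two sides by $O(\eta_0\ell)$. Thus
$$\sum_x\int\varphi_x\,\mathrm dv_x=c\sum_x\int\varphi_x(u_{x+1}-u_x)\,\mathrm dt+o(\ell).$$
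Dividing by $\ell$ gives $\partial_s\hat v=c\,\partial_\xi\hat u$.

Therefore $\partial_s\hat f=ic\,\partial_\xi\hat f$. Since $\operatorname{Re}\hat g$ is bounded above, the Sobolev chain rule applies to $e^{\hat g}$ and gives $\partial_s\hat g=ic\,\partial_\xi\hat g$. By Weyl's lemma, $\hat g$ is a holomorphic function of $\xi+ics$. In particular,
$$\operatorname{Re}\partial_s\hat g+c\operatorname{Im}\partial_\xi\hat g=0.$$
Weak convergence of the gradients and $k\ell\to1/4$ now give (3.4).

*Step 3: Uniform convergence.* Fix a point of $(-2,2)^2$ and a small $r>0$. By Chebyshev's inequality, there are lattice squares around this point, of rescaled radius between $r$ and $2r$, on whose boundaries the average of $b^{4/3}$ stays bounded and the average of $|f-\hat f|$ tends to zero. Hölder's inequality gives
$$|f(q)-f(q')|\le C_r\big((|q-q'|+1)/\ell\big)^{1/4}$$
on these boundaries, so $f-\hat f\to0$ uniformly there. By Lemma 3.6, inside the squares $|f-\hat f|$ is at most twice the oscillation of $\hat f$, up to $o(1)$. Since $r$ is arbitrary, $f\to\hat f$ locally uniformly.

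*Step 4: Convergence of the energy.* The quantity
$$\mathcal J(u,v)=\sum_x\int\varphi_x\big[(u_{x+1}-u_x)^2\,\mathrm d\mu_x+m_x\dot u_x^2\,\mathrm dt\big]$$
is the swept area, weighted by $\varphi$. By (3.7), (3.8) and Step 3, it converges to
$$\iint\varphi\,(\partial_\xi\hat u\,\partial_s\hat v-\partial_s\hat u\,\partial_\xi\hat v)=c\iint\varphi\,|\partial_\xi\hat f|^2 .$$
The corners of the rectangles converge locally uniformly to $\hat f$, which has no zeros. Hence $\sum_{q\in Q}E_q\to c\iint_{(-1,1)^2}|\partial_\xi\hat g|^2$, and
$$k^{-2}\mathcal A_p\big(E-2ck\operatorname{Im}\nabla_1g+ck^2\big)\to4c\iint_{(-1,1)^2}\big|\partial_\xi\hat g-\tfrac i4\big|^2 .$$
By the mean value inequality for holomorphic functions, the right-hand side controls $\sup_{[-1/2,1/2]^2}|\partial_\xi\hat g-i/4|^2$, with a constant depending only on $c$. It therefore controls the limit of $\operatorname{dev}(p)^2$. This proves (3.5). ∎

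### 3.4 Asymptotics of the Lyapunov exponents

*Proof of Theorem 2.2.* Fix $0<\varepsilon<\min(1,c)$. By Birkhoff's theorem and Markov's inequality, there is $K$ such that, for all large $N$,
$$\lim_{T\to\infty}\langle w^4\rangle_T\le K$$
with probability at least $1-\varepsilon/2$. Constants $C$ below may depend on $K$, but not on the parameters $M$ and $\eta$, which we choose at the end.

Take $\eta_0$ and $\ell_0$ from Proposition 3.7. Consider the points $p$ for which some box $p+B_{\ell'}$ with $\ell_1\le\ell'\le N/20$ is not $\eta_0$-regular. By (H2), Birkhoff's theorem and Markov's inequality, we can choose $\ell_1\ge\ell_0$ so that, for large $N$, these points have density at most $1/M$ with probability at least $1-\varepsilon/2$. We work on the intersection of the two events, which does not depend on $u$.

*Step 1: $\lambda$ and $k$ are comparable.* Lemmas 3.4 and 3.5 and estimate (3.2) give
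$$k\le C\sqrt{k\lambda},\qquad\lambda\le C\big(\sqrt{k\lambda}+k\lambda\big).$$
Suppose that $\min(k,\lambda)\le\delta_1$, with $\delta_1$ small. Then $k\le C\delta_1$, $\lambda\le Ck$ and $\ell\ge\ell_1$.

*Step 2: Points that are not good contribute little.* We have $\ell^2k\lambda\le C$. By (3.2) and Chebyshev's inequality, the points that are not good have upper density at most $C/M$.

For given $T$, let $\chi(q)$ be $|Q|^{-1}$ times the number of good points $p$ such that $p+Q$ contains $q$ and lies in the averaging window. Then $0\le\chi\le1$ and $\langle1-\chi\rangle_T\le C/M+o(1)$ as $T\to\infty$. Lemma 3.5 and Hölder's inequality yield
$$\begin{aligned}\big\langle(1-\chi)(|\nabla_2g|+|\operatorname{Im}\nabla_1g|)\big\rangle_T&\le C\langle E\rangle_T+C\langle e\rangle_T^{1/2}\langle w^2\rangle_T^{1/4}\langle1-\chi\rangle_T^{1/4}\\&\le Ck\zeta+o(1),\end{aligned}\tag{3.9}$$
where $\zeta=\eta+\delta_1+M^{-1/4}$.

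*Step 3: The dispersion relation.* Averaging (3.4) over the good points gives
$$\big|\langle\chi(\operatorname{Re}\nabla_2g+c\operatorname{Im}\nabla_1g)\rangle_T\big|\le\eta k.$$
We combine this with (3.9) and pass to the limit along the sequence $T_i$ of Lemma 3.4. The result is
$$|\lambda-ck|\le Ck\zeta .\tag{3.10}$$

*Step 4: The shape of the solution.* Next we average (3.5) over the good points. We use $\operatorname{dev}\le1$ at the other points, together with $\chi E\le E$, Lemma 3.4, (3.9) and (3.10). This gives
$$\limsup_{T\to\infty}\langle\operatorname{dev}^2\rangle_T\le C\zeta+C_0k^{-2}(k\lambda-2ck^2+ck^2)\le C\zeta .\tag{3.11}$$
Let $J=\lceil10/\varepsilon\rceil$. For all $p$ outside a set of upper density $CJ^2\zeta^{1/2}$, we have $\operatorname{dev}\le\zeta^{1/4}$ throughout the grid $p+\lfloor\ell/2\rfloor\{-J,\dots,J\}^2$. Comparing neighbouring grid points shows that $f_y(t)e^{-iky+ckt}$ is constant, up to a relative error $CJ\zeta^{1/4}$, on the square of radius $(\varepsilon k)^{-1}$ around $p$.

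*Step 5: Conclusion.* Choose $M$ large and $\eta$ small, and then $\delta_1$ small, so that the relative errors and exceptional densities in Steps 3 and 4 are below $\varepsilon$. Taking real parts in Step 4 proves property ii) for any $\delta\le\delta_1$.

Let also $\delta\le\delta_1/(1+c)$, and decrease $\delta$ so that every $N\ge1/\delta$ is large enough for the preceding arguments. Suppose that $k_j\le\delta$, and take $u^\pm$ from Proposition 3.3. Since $k(u^+)\le\delta_1$, estimate (3.10) gives
$$\lambda_j\le\lambda(u^+)\le(c+\varepsilon)k_j\le\delta_1.$$
Hence $\lambda(u^-)\le\delta_1$, so (3.10) applies to $u^-$ as well. It gives
$$\lambda_j\ge\lambda(u^-)\ge(c-\varepsilon)k_j.$$
This proves property i). ∎

## Appendix A. Harmonic coordinates

*Proof of Proposition 2.3.* Lift the positions to $q_x\in\mathbb R$, with $q_{x+N}=q_x+L$. Let $J_x$ be the measure recording the momentum transferred from ball $x$ to ball $x+1$.

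*Step 1: The linearization.* By rotation and reflection symmetry about the axis, the linearized flow splits into a longitudinal block and $d-1$ identical transverse blocks. The longitudinal block is that of a billiard with flat walls, and grows at most linearly.

A transverse displacement $u$ changes collision times and the sizes of the impulses only to second order. It tilts the normal at a collision on the bond $x$ by $(u_{x+1}-u_x)/\sigma$. This gives (1.1) with $\mu_x=J_x/\sigma$.

Since $q_{x+1}-q_x=\sigma$ at collisions, an exact solution of (2.1) is
$$X_x(t)=\frac{q_x(t)-q_0(0)}h,\qquad Y_x(t)=\frac1h\Big(J_0((0,t])-\sum_{y=1}^xm_y\dot q_y(t)\Big),\tag{A.1}$$
with the usual sign conventions for negative $x$ and $t$.

*Step 2: Static estimates.* Let $2\le n\le N$. Call an event *overwhelming* if its complement has probability $O(n^{-r})$ for every $r$, uniformly in $N$.

At a fixed time, consider the sum of any one of
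$$q_{x+1}-q_x-h,\qquad\dot q_x,\qquad m_x\dot q_x,\qquad m_x\dot q_x^2-\theta,\qquad m_x-\bar m$$
over at most $n$ consecutive indices. By invariance of the Gibbs measure, the terms are i.i.d. and centred, with all moments finite. So the sum is $O(\sqrt n)$ in every $L^r$.

By Minkowski's inequality, each ball travels a distance $O(1)$ in $L^r$ during a unit of time. Likewise, the mean position of $n$ consecutive balls travels a distance $O(\sqrt n)$ during time $n$. Markov's inequality and a union bound show that the event
$$q_x(t)-q_0(0)=hx+O(n^{2/3})\qquad\text{for all }|x|,|t|\le n\tag{A.2}$$
is overwhelming. The same holds for the bound $n^{2/3}$ on all the above sums with indices and integer times in $[-n,n]$.

*Step 3: The virial identity.* Put $z_x=q_x-x\sigma$ and
$$I=\sum_{x=1}^nm_x(z_x-z_1)\dot z_x.$$
Only collisions on the bond $n$ make $I$ jump, and
$$\mathrm dI=\sum_{x=1}^nm_x(\dot z_x-\dot z_1)\dot z_x\,\mathrm dt-(z_n-z_1)\,\mathrm dJ_n .\tag{A.3}$$
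The coefficient of $\mathrm dt$ is $n\theta+O(\sqrt n)$ in $L^r$. Given the masses and gaps, $I$ is a centred Gaussian variable, and so $I=O(n^{3/2})$ in $L^r$. For $0\le t\le n$ we obtain
$$\int_{(0,t]}(z_n-z_1)\,\mathrm dJ_n=n\theta t+O(n^{3/2})\qquad\text{in }L^r.$$
On the event (A.2), we have $z_n-z_1=n\theta/P+O(n^{2/3})$ throughout $[0,n]$. We take a union bound over integer times and use monotonicity in $t$ and stationarity in $x$. It follows that the event
$$J_0((0,t])=Pt+O(n^{2/3})\qquad\text{for all }0\le t\le n\tag{A.4}$$
is overwhelming.

*Step 4: Hypothesis (H2).* Take $n=7\ell$, and apply Steps 2 and 3, shifted in time, to (A.1). Since $Y_x$ is monotone in $t$, it suffices to control it at integer times. On an overwhelming event, $X_x(t)-x$, $Y_x(t)-Pt/h$ and the partial sums of $m_x-\bar m$ are all $O(\ell^{2/3})$ in $B_\ell$. Summing the exceptional probabilities over $\ell\ge\ell_1$ proves (H2) with $\bar a=P/h$.

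*Step 5: Hypothesis (H1).* By (A.4), for every $r$ and all $n\le N$,
$$\mathbb P(\tau_{0,0}>n)+\mathbb P\big(J_0((0,1])>2Pn\big)\le C_rn^{-r}.\tag{A.5}$$

For the remaining tails, apply (A.3) with $n=N$ in the centre of mass frame. Let $H$ be the kinetic energy in that frame and $S$ the sum of the gaps. Both are conserved. At collisions on the bond $N$ we have $z_N-z_1=S$, and at all times $|I|\le CS\sqrt{NH}$. Hence
$$\big|J_0((0,t])-2Ht/S\big|\le C\sqrt{NH}\qquad\text{for all }t\ge0 .$$
The variables $H/\theta$ and $PS/\theta$ have Gamma distributions with shapes $(N-1)/2$ and $N$. So $\tau_{0,0}$ and $J_0((0,1])$ are $O(N)$ in any given $L^r$ when $N$ is large. By Cauchy–Schwarz and (A.5) with $n=N$, the remaining tails contribute $o(1)$ to each moment. This proves (H1). ∎

*Proof of Proposition 2.4.* For the infinite chain, the field $a$ is stationary on $\mathbb Z^2$, and bounded above and away from zero. It is ergodic under spatial shifts. In (CM), this holds because the map preserves product Lebesgue measure and $a_{x,n}$ depends only on the initial coordinates within distance $|n|+1$ of $x$. The same locality shows that the coefficients in $B_\ell$ have the same law for the finite and infinite chains when $\ell\le N/20$. Hypothesis (H1) is immediate.

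Minimize (1.2) over the $L^2$-closure of the admissible gradients. The minimizer is the gradient of a field $\psi$ with $\psi_{0,0}=0$ and stationary centred increments. The Euler–Lagrange equation says that $X=x+\psi$, interpolated linearly in time, solves (1.1). It also shows that the minimum is
$$\bar a=\mathbb E[a(1+\nabla_1\psi)].$$
Define $Y$ by (2.1) and $Y_0(0)=0$. Then $Y_x(n)-\bar an$ also has stationary centred increments.

We show that both fields are almost surely uniformly sublinear, following the grid argument of Berger and Biskup [2]. Let $Z$ denote either field, and let $\mathbf e$ be a coordinate vector. The Birkhoff limit of $Z(n\mathbf e)/n$ is invariant under all shifts, and therefore equals zero.

Fix $\eta>0$. The stationary field
$$K(p)=\sup_{n\in\mathbb Z,\ \mathbf e}\big(|Z(p+n\mathbf e)-Z(p)|-\eta|n|\big)$$
is thus finite. Almost surely there is $K_0$ such that the points with $K(p)\le K_0$ have positive density on each half-axis. The lattice lines through these points form a grid of mesh $o(R)$ in $[-2R,2R]^2$, on which $|Z|\le K(0)+K_0+4\eta R$. Applying Lemma 3.6 to $(X,Y)$ in each cell gives $|Z|\le4\eta R+o(R)$ on $[-R,R]^2$. Since $\eta$ is arbitrary, (H2) follows.

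Finally, Cauchy–Schwarz gives
$$\bar a\ge\mathbb E[a(1+\nabla_1\psi)^2]\ge\mathbb E[a^{-1}]^{-1}>0.$$
Equality with the harmonic mean would force $\nabla_2\psi=0$ and $a(1+\nabla_1\psi)$ to be constant. Then $a_{x,n}$ would not depend on $n$, which is impossible in (RM) unless the coefficients are constant. ∎
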